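\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Range Summary Queries by Counting in Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of storing $n$ weighted or colored points so that approximate $\eps$-quantiles, or approximate $\eps$-heavy hitters, of the points in a query range can be found quickly. Afshani, Cheng, Basu Roy and Wei (ICALP 2023) solved both problems for dominance and halfspace ranges in two and three dimensions, using several separate constructions.

We give one short construction that yields all of their bounds for these two problems. It answers both kinds of query in $O(\log n+1/\eps)$ worst-case time. The space is $O(n)$ for 3D dominance ranges, $O(n\log\log_w\frac1\eps)$ for halfplanes, and $O(n\log_w\frac1\eps)$ for 3D halfspaces, where $w=\Theta(\log n)$ is the word size. For quantiles in halfplanes and halfspaces, this also removes a factor of $\log^2\frac1\eps$ from the space and from the second term of the query time.
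\end{abstract}

\section{Introduction}

In range searching, we preprocess a set $P$ of $n$ points in order to answer questions about the points inside a query range $\gamma$. A count or an average says little about how the data in $\gamma$ is distributed, and a full list of the points may be far too long. If the points are weather stations, for instance, we may want the percentiles of the temperature in a region without visiting every station in it. A \emph{summary} gives such information in $O(1/\eps)$ words, where the accuracy $\eps$ is a parameter that need not be constant.

\para{Quantile summaries.}
The $\delta$-quantile of values $v_1\le\dots\le v_k$ is $v_{\lfloor\delta k\rfloor}$, with the index clamped to $[1,k]$. An \emph{approximate quantile summary} (AQS) consists of one value for each $i=0,\dots,1/\eps$, lying between the $(i-1)\eps$-quantile and the $(i+1)\eps$-quantile.

\subsection{Problem Definition, Previous Work, and Related Results}

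We use the definitions of Afshani et al.~\cite{ACBW}. Throughout, $k=|P\cap\gamma|$, and $1/\eps$ is an integer known during preprocessing.

\begin{problem}[Approximate quantile summaries]\label{pr:aqs}
The points of $P$ have weights from a totally ordered set. Store $P$ so that, given $\gamma$, an AQS of the weights in $P\cap\gamma$ can be returned.
\end{problem}

\para{Heavy hitter summaries.}
An \emph{approximate heavy hitter summary} (AHHS) of $k$ colored points is a list of colors that includes every color occurring at least $\eps k$ times. Each listed color comes with its frequency, up to an additive error of $\eps k$.

\begin{problem}[Approximate heavy hitter summaries]\label{pr:ahhs}
The points of $P$ have colors. Store $P$ so that, given $\gamma$, an AHHS of $P\cap\gamma$ can be returned.
\end{problem}

\para{Notation.}
In asymptotic bounds, every logarithm is taken to be at least one.

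\subsubsection{Previous Results}

Wei and Yi~\cite{WY} obtained linear space and $O(\log n+1/\eps)$ query time in one dimension. In higher dimensions, mergeable summaries~\cite{merge} and range sampling~\cite{AW} give general but slower solutions. The closest work is that of Afshani et al.~\cite{ACBW}, whose bounds appear in Table~\ref{tab}. We know of no other proof of those bounds.

Their proof begins with heavy hitters. It groups colors by frequency, applies a color counting structure with variable-length frequency vectors, and filters the output through a further family of shallow cuttings. The planar bound uses a second base structure. Halfspace quantiles are then reduced to heavy hitters at a polylogarithmic loss. Dominance quantiles use another construction, based on recursive grids, four-dimensional approximations and rank space reduction.

\para{Type-2 Color Counting.}
This is the problem of finding the exact frequency of every color in a range; see~\cite{GS} for recent results. Afshani et al.\ speed it up by packing several counters into a word. Small savings over the usual $O(n^{1-1/d})$ query time for uncolored counting are discussed in~\cite{CZ,Wang}.

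\para{The Model of Computation.}
As in~\cite{ACBW}, we use a real RAM that also has integer words of $w=\Theta(\log n)$ bits. Queries are deterministic, and all bounds hold in the worst case. We do not analyze preprocessing time.

\subsection{Our Contributions}

We prove every row of Table~\ref{tab} with the same construction. The idea is to sort the points and cut them into blocks. We count \emph{exactly} how many points of each block lie in $\gamma$, and we approximate only \emph{inside} a block, so errors do not accumulate across blocks. The exact counters take linear space, but queries of many different sizes can share them. The approximations depend on the size of the query, but their space forms a geometric series. The three space bounds come from three choices of the block length.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Query & Space in~\cite{ACBW} & Time in~\cite{ACBW} & Space here\\
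\hline
3D dominance, both & $n$ & $\log n+\frac1\eps$ & $n$\\
2D halfplane AHHS & $n\log\log_w\frac1\eps$ & $\log n+\frac1\eps$ & $n\log\log_w\frac1\eps$\\
3D halfspace AHHS & $n\log_w\frac1\eps$ & $\log n+\frac1\eps$ & $n\log_w\frac1\eps$\\
2D halfplane AQS & $n\log^2\frac1\eps\log\log_w\frac1\eps$ & $\log n+\frac1\eps\log^2\frac1\eps$ & $n\log\log_w\frac1\eps$\\
3D halfspace AQS & $n\log^2\frac1\eps\log_w\frac1\eps$ & $\log n+\frac1\eps\log^2\frac1\eps$ & $n\log_w\frac1\eps$\\
\hline
\end{tabular}
\caption{Bounds up to constant factors. Our query time is $O(\log n+1/\eps)$ in every row.}\label{tab}
\end{table}

Three ingredients come from~\cite{ACBW}: nested shallow cuttings, a binary tree of approximations over the sorted order, and packed counters in a partition tree. In particular, Lemma~\ref{lem:colors} is an easy case of their color counting theorem, and we prove it directly. Varying the accuracy with the level of a tree is in the spirit of the exponentially decomposable summaries of Wei and Yi~\cite{WY}. Deriving heavy hitters from quantiles is streaming folklore. What we add is the division into exact and approximate parts (Lemma~\ref{lem:stage}) and a choice of accuracies that loses no logarithmic factor (Lemma~\ref{lem:base}).

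\section{Preliminaries}

We cite only standard range searching tools, all of which predate~\cite{ACBW}. Degeneracies are handled by the usual symbolic perturbation.

Halfplanes are a special case of 3D halfspaces, and so are dominance ranges $(-\infty,q_1]\times(-\infty,q_2]\times(-\infty,q_3]$, by a reduction from~\cite{CLP}. Replace each input coordinate of rank $i$ by $4^i$, and find the ranks $a,b,c$ of $q_1,q_2,q_3$ by binary search. The query then becomes $x/4^a+y/4^b+z/4^c\le3$. Hence the tools for 3D halfspaces apply to all of our ranges.

\subsection{Shallow Cuttings and Approximate Range Counting}

We need shallow cuttings only through their conflict lists. The search structure below is planar point location among the projected cells, built once for lower and once for upper halfspaces.

\begin{theorem}[Shallow cuttings~\cite{Mat92,Chan00}]\label{thm:shallow}
For a set $S$ of $N$ points in $\R^3$ and any $m\ge1$, there is a family $\C_m(S)$ of $O(\lceil N/m\rceil)$ subsets of $S$, called \emph{lists}, each of size $O(m)$, with the following property. Given a halfspace $\gamma$ with $|S\cap\gamma|\le m$, a structure of size $O(\lceil N/m\rceil)$ identifies a list containing $S\cap\gamma$ in $O(\log N)$ time.
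\end{theorem}

The lists themselves need not be stored in order to perform this search.

\begin{theorem}[Approximate counting~\cite{AHZ}]\label{thm:approx}
With $O(n)$ space, one can find a number $\tilde k$ with $k\le\tilde k\le2k$ for any query halfspace in $\R^3$ in $O(\log n)$ time.
\end{theorem}

\subsection{$\eps$-approximations}

A subset $A\subseteq V$ is a \emph{$(1/\rho)$-approximation} of $V$ if, for every range $\gamma$, the number $|A\cap\gamma|\cdot|V|/|A|$ is within $|V|/\rho$ of $|V\cap\gamma|$.

\begin{theorem}[\cite{Mat95,MatBook,Phillips}]\label{thm:eps}
For $\rho\ge1$, every finite set in $\R^3$ has a $(1/\rho)$-approximation of size $O(\rho^{3/2})$ for halfspaces, and one of size $O(\rho\log^{O(1)}(2\rho))$ for dominance ranges.
\end{theorem}

\subsection{Exact Range Counting}

\begin{theorem}[Matou\v sek~\cite{Mat93}]\label{thm:exact}
Let $N$ points in $\R^d$ carry values from a commutative semigroup, and let $N\le M\le N^d$. With $O(M)$ space, the sum of the values in a query halfspace can be found in $O((N/M^{1/d})\log^{d+1}(2M/N))$ time.
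\end{theorem}

Our values and their sums are integers of $O(w)$ bits. With linear space, the query time is $O(\sqrt N)$ in the plane and $O(N^{2/3})$ in $\R^3$. Also, for every $\lambda\ge1$, we can count in $\R^3$ with
\begin{equation}\label{eq:tradeoff}
O(\lambda N)\ \text{space}\qquad\text{and}\qquad O(N^{2/3}/\lambda^{1/4}+\lambda)\ \text{time}.
\end{equation}
To see this, take $M=\lambda N$ if $\lambda\le N^2$, and otherwise scan the points.

The last tool is needed only for the bound on general 3D halfspaces.

\begin{theorem}[Chan~\cite{Chan12}; see {\cite[Theorem 3.4]{CZ}}]\label{thm:partition}
Given $N$ points in $\R^3$ and numbers $\log^{\omega(1)}N\le\tau_1<\dots<\tau_\ell\le N$, there are nested partitions of the points by simplicial cells with the following properties. Level $i$ has $O(\tau_i)$ cells, each with at most $N/\tau_i$ points and, for $i<\ell$, with $O(\tau_{i+1}/\tau_i)$ children. Every plane crosses $O(\tau_i^{2/3})$ cells of level $i$.
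\end{theorem}

\section{Approximate Heavy Hitter and Quantile Summary Queries}

Our result is the following.

\begin{theorem}\label{thm:main}
Problems~\ref{pr:aqs} and~\ref{pr:ahhs} can both be solved with $O(\log n+1/\eps)$ query time, using
\begin{enumerate}
\item[(a)] $O(n)$ space for dominance ranges in $\R^2$ or $\R^3$;
\item[(b)] $O(n\log\log_w\frac1\eps)$ space for halfplanes;
\item[(c)] $O(n\log_w\frac1\eps)$ space for halfspaces in $\R^3$.
\end{enumerate}
\end{theorem}

This section develops the building blocks, and Section~\ref{sec:ds} assembles them.

\subsection{From Ranks to Summaries}

Order $P$ by weight or by color, breaking ties arbitrarily, and give each subset the induced order. The \emph{rank} of $p\in P$ is the number of points of $P\cap\gamma$ that are at most $p$.

For an integer $E\ge0$, an \emph{$E$-profile} of the query is an increasing sequence of points of $P$, called \emph{markers}, such that
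\begin{itemize}
\item each marker comes with an estimate of its rank, with error at most $E$; and
\item each gap (before the first marker, strictly between consecutive markers, or after the last marker) contains at most $E$ points of $P\cap\gamma$.
\end{itemize}

\begin{lemma}\label{lem:profile}
If $E\le\eps k/12$, then an $E$-profile with $O(1/\eps)$ markers yields an AQS (for the weight order) or an AHHS (for the color order) in $O(1/\eps)$ time.
\end{lemma}

\begin{proof}
If $E=0$, the profile reveals all of $P\cap\gamma$ in sorted order. So assume $E\ge1$.

\emph{Heavy hitters.} A color without a marker lies in one gap, so it occurs at most $E<\eps k$ times. For every other color, report the difference between the estimates at its last and first markers. This involves two estimates, and it omits only the first marker and parts of two gaps. The error is at most $4E+1\le\eps k$.

\emph{Quantiles.} The estimate $\hat k$ at the last marker is within $2E$ of $k$. For each $i$, let $y$ be $i\eps$ clamped to $[\eps/2,1-\eps/2]$, and report the weight of the first marker whose estimate is at least $y\hat k$. One scan does this for all $i$. The rank $R$ of the reported marker is at least $yk-3E$. The preceding marker, if there is one, has rank at most $yk+3E$, so $R\le yk+4E+1$. As $6E\le\eps k/2$, we get
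\[
\max\{0,(i-1)\eps k\}<R<R+1\le\min\{k,(i+1)\eps k\}.
\]
The reported marker lies between the $R$-th and $(R+1)$-th points of $P\cap\gamma$, so its weight is valid.
\end{proof}

\subsection{Base Solution}

The base structure estimates ranks within one set, up to a fixed additive error. Put
\[
\phi(r)=\sqrt r\ \text{ for halfspaces and halfplanes},\qquad
\phi(r)=\log^c(2r)\ \text{ for dominance ranges},
\]
where $c$ is a sufficiently large constant. In both cases $\phi$ is increasing, $\phi(2r)=O(\phi(r))$, and $\phi(r)=O(\sqrt r)$.

\begin{lemma}\label{lem:base}
Cut a nonempty set $U\subseteq P$ into $r=\lceil|U|/s\rceil$ groups of at most $s$ consecutive points, and mark the last point of each group. There is a structure of size $O(r\phi(r))$ that, given $\gamma$, lists the marked points $p$ in order and estimates each $|\{u\in U\cap\gamma:u\le p\}|$ with error at most $4s$, in $O(r)$ total time.
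\end{lemma}

We call this structure the \emph{$s$-sketch} of $U$.

\begin{proof}
Add empty groups until $r=2^H$, and make the groups the leaves of a complete binary tree. A node of height $h$ represents at most $2^hs$ points. Define
\[
j_h=1+\min\{h,H-h\},\qquad \rho_h=2^hj_h^2,
\]
and note that $\sum_h1/j_h^2\le\pi^2/3<4$. At each node of height $h$, take a $(1/\rho_h)$-approximation of its points from Theorem~\ref{thm:eps}, and store it in the structure~\eqref{eq:tradeoff} with $\lambda=j_h^{16}$. A query estimates the count at \emph{every} node of the tree.

\para{Correctness.}
The error at height $h$ is at most $2^hs/\rho_h=s/j_h^2$. By the binary expansion of $i$, the first $i$ groups form a disjoint union of nodes of distinct heights. The sum of their estimates therefore has error less than $4s$.

\para{Query time.}
An approximation at height $h$ has $O(\rho_h^{3/2})$ points, so it is queried in $O(\rho_h/j_h^4+j_h^{16})$ time. Since $j_h\le h+1$, the total is of order
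\[
\sum_{h=0}^H\frac r{2^h}\left(\frac{2^h}{j_h^2}+(h+1)^{16}\right)=O(r).
\]
Each prefix sum is a shorter prefix sum plus one node, so all of them take $O(r)$ further time.

\para{Space usage.}
For halfspaces, height $h$ uses space of order
\[
\frac r{2^h}\,j_h^{16}\rho_h^{3/2}=r^{3/2}\,\frac{j_h^{19}}{2^{(H-h)/2}}.
\]
Since $j_h\le H-h+1$, this sums to $O(r^{3/2})$. For dominance ranges, each approximation has $O(2^h\log^{O(1)}(2r))$ points. Each of the $H+1$ heights then uses $O(r\log^{O(1)}(2r))$ space.
\end{proof}

\subsection{Type-2 Counting with Few Colors}

From now on, $F$ is the smallest power of two that is at least $w^{1/3}$. In $\R^3$, we can count $F$ sets at the cost of counting their union.

\begin{lemma}\label{lem:colors}
Let $N\ge F^3$. Any $F$ disjoint sets in $\R^3$ with at most $N$ points in total can be stored in $O(N)$ space so that their $F$ counts in a query halfspace can be found in $O(N^{2/3})$ time.
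\end{lemma}

\begin{proof}
Pad to $N$ points with dummies that are never counted. Let $\tau=N/F^{3/2}\ge\sqrt N$, and apply Theorem~\ref{thm:partition} to a doubling sequence from $\tau_1=\Theta(\sqrt\tau)$ to $\tau_\ell=\tau$. Each of the $O(\tau)$ cells stores its $F$ counts, in $O(F\tau)=O(N)$ total space.

A leaf has at most $F^{3/2}$ points, so each of its counts fits in $b=O(\log F)$ bits. Give the points of the $i$-th set the value $2^{b(i-1)}$, and store each leaf in the linear-space structure of Theorem~\ref{thm:exact}. A sum has $Fb=O(w)$ bits and encodes all $F$ counts. It is computed and unpacked in $O((F^{3/2})^{2/3}+F)=O(F)$ time.

A query examines the cells of level $1$ and the children of crossed cells, which is $O(\sqrt\tau+\sum_i\tau_i^{2/3})=O(\tau^{2/3})$ cells. It adds up the stored counts of the examined cells that lie inside the halfspace, and it queries the crossed leaves. The time is $O(F\tau^{2/3})=O(N^{2/3})$.
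\end{proof}

\section{The Data Structure and the Query Algorithm}\label{sec:ds}

We may assume that $n$ exceeds a large constant. Let $t=200/\eps$. A query first obtains $\tilde k$ from Theorem~\ref{thm:approx}. Its \emph{scale} is the smallest power of two $s\ge1$ with $ts\ge\tilde k$. Thus $k\le ts$, and if $s>1$, then
\[
ts<4k\le4n\qquad\text{and}\qquad 4s\le\eps k/12 .
\]
Apart from $s=1$, we therefore consider only scales with $ts<4n$. By Lemma~\ref{lem:profile}, such a scale is \emph{served} once we can compute a $4s$-profile with $O(t)$ markers for its queries in $O(\log n+t)$ time.

\subsection{Small and Large Scales}

Both ends of the range of scales take $O(n)$ space.

\para{Small scales: $s\le F$.}
Here we compute $P\cap\gamma$ as a bit vector. Store the lists of $\C_{tF}(P)$, and cut each into runs of $b=\lceil\frac12\log n\rceil$ consecutive points. Give the $i$-th point of a run the value $2^{i-1}$, and store each run in the linear-space structure of Theorem~\ref{thm:exact}.

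A query finds a list containing $P\cap\gamma$ and obtains the bit mask of $\gamma$ in each of its runs. Querying the runs takes $O((1+tF/b)\,b^{2/3})=O(\log n+t)$ time. A table of size $O(2^bb)=O(n)$ gives the number of ones in a mask and the position of its $i$-th one. Hence in $O(t)$ more time we find $k$, set $E=\lfloor\eps k/12\rfloor$, and list every $(E+1)$-th point of $P\cap\gamma$ with its exact rank. This is an $E$-profile with $O(t)$ markers, so Lemma~\ref{lem:profile} answers the query.

\para{Large scales: $s\ge\phi(t)$.}
For each such scale, store the $s$-sketch of every list of $\C_{ts}(P)$, but not the list itself. The sketch of a list containing $P\cap\gamma$ returns a $4s$-profile in $O(t)$ time. Scale $s$ uses $O(n/(ts))\cdot O(t\phi(t))=O(n\phi(t)/s)$ space, which sums to $O(n)$ over the powers of two $s\ge\phi(t)$.

\subsection{Intermediate Scales}

At smaller scales, the sketch of a whole list is too large, so we sketch it block by block. The next lemma describes one \emph{stage} of the structure.

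\begin{lemma}\label{lem:stage}
Let $\sigma>1$ be a scale, and let $L\ge\sigma$ be an integer. Suppose that any $O(t\sigma)$ input points, cut into blocks of $L$ consecutive points (the last possibly shorter), can be stored in $O(t\sigma)$ space so that the exact counts of $\gamma$ in all blocks are found in $O(t)$ time. Then all scales $s$ with $\phi(L/s)\le s\le\sigma$ can be served with $O(n)$ space in total.
\end{lemma}

\begin{proof}
Cut each list $S\in\C_{t\sigma}(P)$ into blocks of length $L$, and build the assumed counting structure on it. Since $L\ge\sigma$, each list has $O(t)$ blocks. For each scale $s$ in the statement, build the search structure of $\C_{ts}(S)$. For each list $T\in\C_{ts}(S)$ and each block $B$ of $S$ that meets $T$, store the $s$-sketch of $T\cap B$ and the index of $B$. The list $T$ itself is not stored.

\para{The query algorithm.}
For a query of scale $s$, two searches find lists with $P\cap\gamma\subseteq T\subseteq S$. Count all blocks of $S$ exactly, and form the prefix sums of these counts. Then query the sketches of $T$ in order. To each estimate from the sketch of $T\cap B$, add the exact count of the blocks before $B$.

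\para{Correctness.}
We have $B\cap\gamma=T\cap B\cap\gamma$. So the rank of a marker in $B$ is the count of the earlier blocks plus the quantity estimated by its own sketch, and its error is at most $4s$. Each gap contains fewer than $s$ points of $T$. The output is thus a $4s$-profile.

\para{Query time.}
The sketches of $T$ have $\sum_B\lceil|T\cap B|/s\rceil\le|T|/s+O(t)=O(t)$ groups in total. The query therefore produces $O(t)$ markers in $O(\log n+t)$ time.

\para{Space usage.}
There are $O(n/(t\sigma))$ lists $S$, so their counting structures use $O(n)$ space. At scale $s$, each $S$ has $O(\sigma/s)$ lists $T$, for a total of $O(n/(ts))$. A single sketch has at most $\lceil L/s\rceil$ groups, so the sketches of one $T$ use $O(t\phi(L/s))$ space. Hence scale $s$ uses $O(n\phi(L/s)/s)$ space. The ratio $\phi(L/s)/s$ is at most $1$ at the smallest scale of the stage, and it at least halves when $s$ doubles. The total is $O(n)$.
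\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the structures for the small and large scales. While some scale remains, let $\sigma$ be the largest one and add a stage for it by Lemma~\ref{lem:stage}. We always have
\[
F<\sigma<\phi(t)=O(\sqrt t).
\]
Each stage costs $O(n)$ space, and a query uses only the structure for its own scale. It remains to choose $L$ and count the stages.

\para{(a) Dominance ranges.}
Take $L=\sigma^3$, and store each block in the linear-space structure of Theorem~\ref{thm:exact}. There are $O(t/\sigma^2)$ blocks, each counted in $O(\sigma^2)$ time. The stage serves all scales from $\phi(\sigma^3)$ to $\sigma$. Since $\sigma<\log^c(2t)$ and $t<4n$, we have $\phi(\sigma^3)=O((\log\log n)^c)$, which is less than $F$. One stage suffices.

\para{(b) Halfplanes.}
Take $L=\sigma^2$, and use Theorem~\ref{thm:exact} in the plane. There are $O(t/\sigma)$ blocks, each counted in $O(\sigma)$ time. The condition $\sqrt{L/s}\le s$ reads $s\ge\sigma^{2/3}$. Thus each stage reduces $\log\sigma$ by a factor of at least $3/2$. As $\log\sigma$ starts at $O(\log t)$ and stays above $\frac13\log w$, there are $O(\log\log_wt)$ stages.

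\para{(c) Halfspaces.}
Take $L=\sigma^3/F\ge\sigma^2$, and store each run of $F$ consecutive blocks by Lemma~\ref{lem:colors} with $N=\sigma^3$. There are $O(t/\sigma^2)$ runs, each taking $O(\sigma^3)$ space and $O(\sigma^2)$ time. The condition $\sqrt{L/s}\le s$ reads $s\ge\sigma/F^{1/3}$. Thus each stage reduces $\sigma$ by a factor of at least $w^{1/9}$, and there are $O(\log_wt)$ stages.
\end{proof}

\section{Open Problems}

Afshani et al.~\cite{ACBW} ask whether their halfspace quantile bounds can be improved. Theorem~\ref{thm:main} brings them down to the heavy hitter bounds, with optimal query time. Their question of whether linear space suffices for halfspaces remains open. In our construction, the only superlinear cost is that every stage keeps its own exact block counters. It would be enough to share these counters among the stages.

Our heavy hitter queries also take $\Theta(1/\eps)$ time even when few colors are heavy, so their question about an output-sensitive bound remains open as well.

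\end{document}
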